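\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
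\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Minimax estimation of the score and the Fisher information for smooth densities that may vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper treats the estimation of the score \(\nabla\log f\) and of the Fisher information of a \(d\)-dimensional density \(f\) in a H\"older ball of order \(\beta>2\), with no lower bound on \(f\). We show that the squared \(L^2(f)\)-risk for the score and the absolute risk for the Fisher information both have minimax order
\[
n^{-(\beta-2)/(\beta+d)}+n^{-\beta/(3\beta+2d-2)},
\]
up to logarithmic factors. The second term is caused by densities that vanish on a hypersurface, and it rules out any rate faster than \(n^{-1/3}\), however smooth the density is. The upper bounds are attained by one penalized sieve estimator, which adapts to the smoothness and is analysed on a mesh graded towards the low-density region. The lower bounds follow from an Assouad cube and from moment matching.

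\medskip
\noindent\textbf{Keywords:} score estimation, Fisher information, minimax rates, graded approximation, vanishing densities.\\
\noindent\textbf{MSC 2020:} 62G05, 62G07, 62G20, 62C20.
\end{abstract}

\section{Introduction}

We study how well the logarithmic gradient of a density, and its mean square, can be learnt from an independent sample when only the smoothness of the density is known. The density may be arbitrarily small and may have zeros. We ask which rates of convergence remain possible in this generality.

Let \(X_1,\dots,X_n\) be independent with density \(f\) on the torus \(\T^d=\R^d/\Z^d\). The score, the Fisher information and the loss of a vector field \(\psi\) are
\begin{equation}\label{eq:defs}
s_f=\frac{\nabla f}{f},\qquad I(f)=\int|s_f|^2f,\qquad J_f(\psi)=\int|\psi-s_f|^2f,
\end{equation}
with integrals taken over \(\{f>0\}\). The score is the drift of the Langevin diffusion with invariant density \(f\), and \(J_f\) is the loss used in score matching. The number \(I(f)\) is the trace of the Fisher information matrix of the location family of \(f\).

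All three quantities involve division by \(f\). The available minimax theory controls this singularity by an extra assumption: a lower bound on the density, regularity of the score itself, a shape constraint, or Gaussian smoothing. To our knowledge, neither rate was known for a plain H\"older ball, even in dimension one. We find both, up to logarithms. Put
\begin{equation}\label{eq:gamma}
\gamma_1=\frac{\beta-2}{\beta+d},\qquad
\gamma_2=\frac{\beta}{3\beta+2d-2},\qquad
\gamma=\min\{\gamma_1,\gamma_2\}.
\end{equation}
We obtain four results.

\begin{enumerate}
\item We approximate an arbitrary nonnegative H\"older function, in the loss \(J_f\), on a mesh that is graded according to the geometry of its low-density region.
\item We construct estimators \(\wh\psi_n\) and \(\wh I_n\) such that
\[
\E J_f(\wh\psi_n)+\E|\wh I_n-I(f)|\le CL\left(\frac{\log n}{n}\right)^{\gamma}
\]
on the H\"older ball of order \(\beta>2\) and radius \(L\). They need only an upper bound on \(\beta\), and no knowledge of \(L\).
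\item We prove minimax lower bounds of order \(n^{-\gamma}\) for the score and \(n^{-\gamma}/\log n\) for the Fisher information. Thus \(\gamma\) is the exact exponent in both problems. The optimal powers of \(\log n\) are not determined here.
\item We show that the same exponent applies to densities on \(\R^d\) with exponential tails.
\end{enumerate}

Section~\ref{sec:lit} places these results in the literature. Section~\ref{sec:model} describes the model and its low-density geometry, and Section~\ref{sec:sieve} introduces the sieve and the graded approximant. The oracle inequality is stated in Section~\ref{sec:oracle}, the upper rates in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. The Appendix contains the proofs.

\section{Literature Review}\label{sec:lit}

Nonparametric estimation of the Fisher information goes back to \citet{bhattacharya}; finite-sample bounds for plug-in estimators are given by \citet{cao}. \citet{donoho} showed that without regularity assumptions only lower confidence bounds are possible. For univariate densities bounded away from zero the functional is smooth, and the theory of \citet{birge-massart} and \citet{laurent} gives the rate \(n^{-1/2}\) when \(\beta>9/4\). Under such a lower bound, estimating the score amounts to estimating \(\nabla f\), with classical squared error \(n^{-2(\beta-1)/(2\beta+d)}\).

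For the score, \citet{wibisono} found the rate \(n^{-2/(d+4)}\), up to logarithms, for sub-Gaussian densities with a Lipschitz score. That condition excludes zeros. \citet{lewis} treat univariate log-concave densities. \citet{dou} obtain sharp rates along the heat flow for H\"older densities bounded below on their support, and \citet{zhang} dispense with the lower bound for the score of a Gaussian convolution. H\"older-type balls without a lower bound were studied by \citet{patschkowski} for pointwise estimation and by \citet{han} for the entropy, mainly for \(\beta\le2\). The small bumps behind the entropy rate of \citet{han} also explain our exponent \(\gamma_1\). The exponent \(\gamma_2\) has a different origin.

Our starting point is the work of \citet{belomestny-morozova}, who estimate a density-dependent drift coefficient from stationary observations. Their problem is also singular where the density tends to zero. They measure approximation error in the geometry induced by the statistical criterion, and let the distribution of the density values near zero dictate a graded mesh. They then combine the approximant with a Bernstein-type oracle inequality and an Assouad bound. We follow this plan. In their model the low-density region is determined by a known potential, so the mesh is one-dimensional and fixed in advance. Here that region is unknown, and the mesh has to be built from \(f\) and selected from the data.

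Several other ingredients are classical. The variational formula for \(I(f)\) is used by \citet{huber}, \citet{cox} and \citet{hyvarinen}. Proposition~\ref{prop:geometry} is a version of the decomposition of \citet{fefferman-phong}, with a local form of the inequality of \citet{glaeser}. Our penalty follows \citet{barron}, and the exponential bound behind it is in the style of \citet{catoni}. Moment matching is due to \citet{lepski} and \citet{cai-low}; see \citet{tsybakov} for the testing arguments.

\section{Model, low-density geometry, and estimation idea}\label{sec:model}

\subsection{Model assumptions}

Functions on \(\T^d\) are identified with periodic functions on \(\R^d\). For \(k=\lceil\beta\rceil-1\), let \(\|F\|_\beta\) be the largest among the sup-norms of the partial derivatives of \(F\) of order at most \(k\) and the \((\beta-k)\)-H\"older seminorms of those of order \(k\).

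\begin{assumption}\label{ass:holder}
For some \(\beta>2\) and \(L\ge1\), the density belongs to
\[
\cF_\beta(L)=\Bigl\{f:\T^d\to[0,\infty)\ :\ \int f=1,\ \|f\|_\beta\le L\Bigr\}.
\]
\end{assumption}

Throughout, \(b=\min\{\beta,4\}\) and \(\ve=n^{-1}\log n\). We write \(Pu=\int uf\) and \(P_nu=n^{-1}\sum_iu(X_i)\), and use \eqref{eq:defs} also for nonnegative functions that do not integrate to one. Unless stated otherwise, the constants \(c,C\) and those implicit in \(\lesssim\) and \(\asymp\) depend only on \(\beta\), \(d\), the degree \(\ell\) of the sieve and fixed cut-off functions.

\begin{remark}\label{rem:example}
A simple family shows the effect of zeros. Let \(d=1\) and let \(f_\tau\) be proportional to \(\sin^2(\pi x)+\tau\). Direct integration gives
\[
I(f_\tau)=4\pi^2\Bigl(1-\frac{\sqrt{\tau(1+\tau)}}{\tau+1/2}\Bigr)=I(f_0)-8\pi^2\sqrt\tau+o(\sqrt\tau).
\]
The squared Hellinger distance between \(f_\tau\) and \(f_0\) is only \(O(\tau^{3/2})\). Taking \(\tau\) of order \(n^{-2/3}\) reveals a barrier at \(n^{-1/3}\).
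\end{remark}

\subsection{Variational representation}

For a smooth \(g>0\), set
\[
\psi_g=\nabla\log g,\qquad
W_g=-2\nabla\!\cdot\psi_g-|\psi_g|^2=-2\frac{\Delta g}{g}+\frac{|\nabla g|^2}{g^2}.
\]
If \(f\in C^1\) and \(I(f)<\infty\), then \(\nabla f=0\) on \(\{f=0\}\), and integration by parts yields
\begin{equation}\label{eq:variational}
PW_g=I(f)-J_f(\psi_g).
\end{equation}
Maximizing an empirical lower bound for \(PW_g\) therefore addresses both problems. The maximizer estimates the score, and the maximum estimates \(I(f)\).

\subsection{Geometry of the low-density region}

Given \(F\ge0\) and \(r_0\in(0,1]\), define the local scale
\begin{equation}\label{eq:rho}
\rho(x)=\max\bigl\{r_0,\ F(x)^{1/b},\ \|\nabla^2F(x)\|^{1/(b-2)}\bigr\},
\end{equation}
where \(\|\cdot\|\) is the operator norm.

\begin{proposition}\label{prop:geometry}
Let \(F:\R^d\to[0,\infty)\) satisfy \(\|F\|_\beta\le1\). Then \(\rho\le C\), and for all \(x,y\),
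\begin{equation}\label{eq:glaeser}
\rho(y)\le C\max\{\rho(x),|x-y|\},\qquad
|\nabla F(x)|^2\le C\rho(x)^{b-2}F(x).
\end{equation}
There is a constant \(c_1>0\), with \(c_1\rho\le1/4\), such that \(\rho\asymp\rho(x)\) on the ball \(B_x=B(x,c_1\rho(x))\). Moreover, if \(\rho(x)>r_0\), then
\begin{equation}\label{eq:sublevel}
\bigl|\{y\in B_x:F(y)\le\rho(x)^{b-2}u^2\}\bigr|\le Cu\,\rho(x)^{d-1},\qquad u>0.
\end{equation}
\end{proposition}
See Appendix~\ref{app:geometry} for the proof.

In particular, \(I(f)\le CL\) on \(\cF_\beta(L)\). Inequality \eqref{eq:sublevel} bounds the distribution of the values of \(F\) near zero. At its own scale, \(F\) is no more degenerate than the squared distance to a hyperplane.

\section{Local Polynomial Sieve and Graded Approximation}\label{sec:sieve}

\subsection{The sieve and the estimator}

Fix an integer \(\ell\ge2\) and a smooth \(\chi:\R^d\to[0,1]\) that equals one on \(B(0,1/2)\) and is positive exactly on the open unit ball. An \emph{atom} is a quadruple \(\fa=(z,r,p,\kappa)\), where
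\begin{itemize}
\item the centre \(z\) lies in the grid \(n^{-1}\Z^d/\Z^d\), and the radius \(r\) in \(n^{-1}\Z\cap(0,1/4]\);
\item \(p\) is a polynomial of degree at most \(\ell\) with coefficients in \(n^{-1}\Z\cap[-n,n]\);
\item the weight \(\kappa\) lies in \(n^{-1}\Z\cap(0,n]\).
\end{itemize}
The set \(\cA\) of all atoms satisfies \(\log|\cA|\lesssim\log n\). Write \(B_\fa=B(z,r)\) and \(\chi_\fa=\chi((\cdot-z)/r)\). For \(\cS\subset\cA\) whose open balls cover \(\T^d\), put
\[
\omega_\fa=\frac{\chi_\fa}{\sum_{\fa'\in\cS}\chi_{\fa'}},\qquad
g_\cS=\sum_{\fa\in\cS}\omega_\fa\,p_\fa(\cdot-z_\fa).
\]
We call \(\cS\) \emph{admissible} if \(g_\cS>0\) and the functions \(U_\fa=\kappa_\fa\omega_\fa W_{g_\cS}\) satisfy \(\|U_\fa\|_\infty\le1/2\) for all \(\fa\in\cS\). For large \(n\) such sets exist, since one may take all polynomials equal to one.

Let \(\cN_\fa\) be the set of atoms of \(\cS\) whose balls meet \(B_\fa\), including \(\fa\) itself. Define
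\begin{equation}\label{eq:criterion}
\Gamma_\fa=|\cN_\fa|\log(2n|\cA|),\qquad
\cM_n(\cS)=\sum_{\fa\in\cS}\frac1{\kappa_\fa}\Bigl(P_n(U_\fa-U_\fa^2)-\frac{\Gamma_\fa}{n}\Bigr).
\end{equation}
With \(\wh\cS\) a maximizer of \(\cM_n\) over the finitely many admissible sets, our estimators are
\begin{equation}\label{eq:estimators}
\wh\psi_n=\nabla\log g_{\wh\cS},\qquad \wh I_n=\cM_n(\wh\cS).
\end{equation}
We make no claim about the cost of this maximization. The population counterpart of the correction terms in \eqref{eq:criterion} is
\[
\pen_f(\cS)=\sum_{\fa\in\cS}\Bigl(\kappa_\fa\int(\omega_\fa W_{g_\cS})^2f+\frac{\Gamma_\fa}{n\kappa_\fa}\Bigr).
\]

\subsection{Approximation adapted to the zeros}

The following calculation motivates the mesh. Suppose that \(F\) behaves like \(\rho^{b-2}y_1^2\) near a hyperplane. On a cell of diameter \(h\), a polynomial approximates \(F\) to within \(t=h^\beta\), so we lift the polynomial by about \(t\) to keep it positive. The lift alters the score in a layer of width \(w=(t/\rho^{b-2})^{1/2}\). Inside one cell this layer has mass \(twh^{d-1}\), and we choose \(h\) so that this mass equals \(\ve\).

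For \(2<\beta\le4\), this leads to the graded mesh
\begin{equation}\label{eq:mesh1}
r_0=\ve^{1/(\beta+d)},\qquad
h(x)=\rho(x)^{1-\vartheta}r_0^{\vartheta},\qquad
\vartheta=\frac{2(\beta+d)}{3\beta+2d-2}\in(0,1).
\end{equation}
For \(\beta>4\) it suffices to tune the mesh to \(\rho\asymp1\) and grade only the weights. In that case we take
\begin{equation}\label{eq:mesh2}
h=\ve^{2/(3\beta+2d-2)},\qquad r_0=h^{\beta/4}.
\end{equation}
In both cases the lift is of order \(t=h^\beta\), and the resulting error per unit volume is of order \(\sqrt t\,\rho^{b/2-2}\). This is a power of \(\rho\), so it is largest at an end of the range of \(\rho\). The two ends account for the two exponents in \eqref{eq:gamma}.

\begin{lemma}\label{lem:approx}
Let \(2<\beta\le\ell+1\). There is \(n_0=n_0(\beta,d,\ell)\) such that, for every \(n\ge n_0\) and every \(F:\T^d\to[0,\infty)\) with \(\|F\|_\beta\le1\), some admissible \(\cS\) satisfies
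\[
J_F(\psi_{g_\cS})+\pen_F(\cS)\le C\ve^{\gamma}.
\]
\end{lemma}
See Appendix~\ref{app:approx} for the proof.

\section{Oracle Inequality for the Score and the Fisher Information}\label{sec:oracle}

The function \(U_\fa\) depends on \(\cS\) only through \(\fa\) and its neighbours. We can therefore control the fluctuations one cell at a time, each with its own weight. This matters because \(W_g\) is large only in the few cells near the zeros of \(f\).

\begin{proposition}\label{prop:oracle}
Let \(f\) be a \(C^1\) density on \(\T^d\) with \(I(f)<\infty\). Then
\[
\max\bigl\{\E J_f(\wh\psi_n),\ \E|\wh I_n-I(f)|\bigr\}
\le\min_{\cS}\bigl\{J_f(\psi_{g_\cS})+\pen_f(\cS)\bigr\}+\frac2n,
\]
where the minimum runs over admissible sets. In addition, \(\Prob(\wh I_n\le I(f))\ge1-1/n\).
\end{proposition}
See Appendix~\ref{app:oracle} for the proof.

The last assertion makes \(\wh I_n\) a lower confidence bound in the sense of \citet{donoho}, whether or not Assumption~\ref{ass:holder} holds.

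\section{Upper Rates}\label{sec:upper}

For \(f\in\cF_\beta(L)\) and \(F=f/L\), we have \(J_f=LJ_F\) and \(\pen_f\le L\,\pen_F\). Inserting Lemma~\ref{lem:approx} into Proposition~\ref{prop:oracle} proves the upper bound.

\begin{theorem}\label{thm:upper}
Let \(d\ge1\) and \(2<\beta\le\ell+1\). For all \(L\ge1\) and \(n\ge n_0(\beta,d,\ell)\), the estimators \eqref{eq:estimators} satisfy
\[
\sup_{f\in\cF_\beta(L)}\Bigl(\E J_f(\wh\psi_n)+\E|\wh I_n-I(f)|\Bigr)
\le CL\left(\frac{\log n}{n}\right)^{\gamma}.
\]
\end{theorem}

\begin{remark}
One has \(\gamma=\gamma_1\) for \(\beta\le\beta_d\) and \(\gamma=\gamma_2\) for \(\beta\ge\beta_d\), where
\[
\beta_d=\tfrac14\Bigl(8-d+\sqrt{d^2+16d+32}\Bigr)\in[7/2,4).
\]
In dimension one, \(\gamma=1/3\) for every \(\beta\ge7/2\). In higher dimensions, \(\gamma\) increases to \(1/3\) as \(\beta\to\infty\).
\end{remark}

The linear dependence on \(L\) allows us to pass to the whole space.

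\begin{corollary}\label{cor:tails}
Let \(\beta>2\), and let \(\mathcal G_\beta(L)\) be the class of densities on \(\R^d\) with \(\|f\|_\beta\le L\) and \(f(x)\le Le^{-|x|/L}\). There are estimators such that, for all large \(n\),
\[
\sup_{f\in\mathcal G_\beta(L)}\Bigl(\E J_f(\wh\psi_n)+\E|\wh I_n-I(f)|\Bigr)
\le C_Ln^{-\gamma}(\log n)^{2(\beta+d)}.
\]
\end{corollary}
See Appendix~\ref{app:tails} for the proof.

\section{Minimax lower bounds}\label{sec:lower}

Both lower bounds use the same family. Its base density vanishes quadratically on parallel hyperplanes, and the alternatives lift it on small cubes centred on these hyperplanes.

\subsection{Local alternatives and their separation}

Fix a smooth density \(f_*\) with compact support in \((-1/2,1/2)^d\setminus[-1/4,1/4]^d\). Fix also a smooth \(\zeta:\R^d\to[0,1]\), compactly supported in \((-1/2,1/2)^d\) and equal to one on \([-1/4,1/4]^d\). In this section \(\rho\) and \(h\) are numbers with \(0<4h\le\rho\le1\). Set
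\[
\alpha=\rho^{\beta-2},\qquad t=h^\beta,\qquad w=\sqrt{t/\alpha}\le h,\qquad D=\alpha wh^{d-1},
\]
and
\[
a(y)=\rho^\beta\sin^2(\pi y_1/\rho),\qquad u(y)=t\,\zeta(y/h)^2.
\]
Choose \(N\asymp\rho^{-1}h^{1-d}\) disjoint open cubes \(Q_j\subset[-1/4,1/4]^d\) of side \(h\), whose centres \(z_j\) have first coordinate in \(\rho\Z\). For \(\theta\in[0,1]^N\), let
\begin{equation}\label{eq:family}
\lambda_\theta=f_*+\zeta a+\sum_{j=1}^N\theta_ju(\cdot-z_j),\qquad
Z_\theta=\int\lambda_\theta,\qquad f_\theta=\lambda_\theta/Z_\theta.
\end{equation}
Then \(1\le Z_\theta\le3\). By scaling and disjointness of the bumps, \(\|f_\theta\|_\beta\le L_0\) for some \(L_0=L_0(\beta,d)\).

Let \(Q=(-h/2,h/2)^d\). In the coordinate \(y=x-z_j\in Q\), the restriction of \(\lambda_\theta\) to \(Q_j\) is \(a+\theta_ju\). On \(Q\) we have
\begin{equation}\label{eq:au}
a\asymp\alpha y_1^2,\qquad a\le\pi^2\alpha y_1^2,\qquad
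|\nabla a|^2\asymp\alpha a,\qquad |\nabla u|^2\lesssim\alpha u.
\end{equation}
Since \(u^2/(a+u)\le t^2/(a+t)\), the information contained in one cube satisfies
\begin{equation}\label{eq:v}
v:=2n\int_Q\frac{u^2}{a+u}\lesssim ntwh^{d-1}=n\,h^{3\beta/2+d-1}\rho^{1-\beta/2}.
\end{equation}

\begin{lemma}\label{lem:tv}
Let \(\mu=\otimes_j\mu_j\) and \(\mu'=\otimes_j\mu_j'\) be product priors on \([0,1]^N\), and let \(\Prob_\mu,\Prob_{\mu'}\) be the corresponding mixtures of \(f_\theta^{\otimes n}\). Then
\[
\TV(\Prob_\mu,\Prob_{\mu'})\le2e^{-cn}+\frac12\sum_{j=1}^N
\Biggl(\sum_{m\ge1}\frac{v^m}{m!}\Bigl(\int(1-\tau)^m(\mu_j-\mu_j')(\dd\tau)\Bigr)^2\Biggr)^{1/2}.
\]
\end{lemma}

The next lemma concerns the contribution of one cube to the Fisher information,
\[
\Psi(\tau)=\int_Q\frac{|\nabla a+\tau\nabla u|^2}{a+\tau u},\qquad 0\le\tau\le1.
\]

\begin{lemma}\label{lem:priors}
One has \(|\Psi(\tau)-\Psi(0)|\lesssim D\log(eh/w)\). For every integer \(k\ge1\), there are probability measures \(\nu_0,\nu_1\) on \([0,1]\) that have the same moments up to order \(k\) and satisfy
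\[
\int\Psi\,\dd(\nu_0-\nu_1)\gtrsim D/k.
\]
\end{lemma}
These lemmas are proved in Appendices~\ref{app:tv} and~\ref{app:priors}.

\subsection{Assouad cube, moment matching, and the lower bound}

The total separation is \(ND\asymp h^{\beta/2}\rho^{\beta/2-2}\). We use the two extreme spacings of the hyperplanes:
\begin{equation}\label{eq:choices}
\begin{array}{lll}
\rho=4h,&\quad h=c\,n^{-1/(\beta+d)},&\quad ND\asymp n^{-\gamma_1};\\[3pt]
\rho=1,&\quad h=c\,n^{-2/(3\beta+2d-2)},&\quad ND\asymp n^{-\gamma_2}.
\end{array}
\end{equation}
By \eqref{eq:v}, both choices give \(v\le1/4\) when \(c\) is small.

\begin{theorem}\label{thm:lower}
Let \(d\ge1\), \(\beta>2\) and \(L\ge L_0(\beta,d)\). For all large \(n\),
\[
\inf_{\wh\psi}\sup_{f\in\cF_\beta(L)}\E J_f(\wh\psi)\ge c\,n^{-\gamma},
\qquad
\inf_{\wh I}\sup_{f\in\cF_\beta(L)}\E|\wh I-I(f)|\ge\frac{c\,n^{-\gamma}}{\log n},
\]
where the infima run over all measurable estimators. After enlarging \(L_0\), the same bounds hold over \(\mathcal G_\beta(L)\).
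\end{theorem}
See Appendix~\ref{app:lower} for the proof.

\begin{remark}
Some condition on \(L\) is needed, because for \(L\) close to one every member of \(\cF_\beta(L)\) is bounded away from zero. The restriction \(\beta>2\) is needed too. The proof of the first bound also works for \(\beta=2\), where \(\gamma_1=0\), so no score estimator is uniformly consistent on that ball.
\end{remark}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:geometry}}\label{app:geometry}

We have \(\|F\|_b\le C\) and \(\rho\le C\). Fix \(x\) and \(r\ge\rho(x)\). Let \(T\) be the Taylor polynomial of \(F\) at \(x\) of degree \(\lceil b\rceil-1\in\{2,3\}\), so that \(|F(x+v)-T(v)|\le C|v|^b\). Its even part is \(T_e(v)=F(x)+\frac12v^\top\nabla^2F(x)v\), which is at most \(2r^b\) in modulus for \(|v|\le r\). Its odd part \(T_o\) satisfies
\[
0\le F(x\pm v)\le T_e(v)\pm T_o(v)+Cr^b,\qquad |v|\le r.
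\]
Hence \(|T|\le Cr^b\) on \(B(0,r)\). Equivalence of norms on polynomials bounds the coefficients of \(T\), and Taylor's formula for the derivatives of \(F\) then gives
\begin{equation}\label{eq:derivs}
|\partial^\nu F(y)|\le Cr^{b-|\nu|},\qquad |y-x|\le r,\quad |\nu|<b.
\end{equation}
Taking \(r=\max\{\rho(x),|x-y|\}\) proves the first inequality in \eqref{eq:glaeser}. Applying it also with \(x\) and \(y\) interchanged shows that \(\rho\asymp\rho(x)\) on \(B_x\) if \(c_1\) is small.

From now on write \(\rho=\rho(x)\). If \(F(x)=0\), then \(\nabla F(x)=0\). Otherwise take \(v\) opposite to \(\nabla F(x)\), of length \((F(x)/\rho^{b-2})^{1/2}\le\rho\). By \eqref{eq:derivs},
\[
0\le F(x+v)\le F(x)-|\nabla F(x)||v|+C\rho^{b-2}|v|^2,
\]
which gives the second inequality in \eqref{eq:glaeser}.

Now let \(\rho>r_0\). Suppose first that \(F(x)=\rho^b\). Then \eqref{eq:derivs} gives \(F\ge\rho^b/2\) on \(B_x\) for small \(c_1\). The set in \eqref{eq:sublevel} is empty unless \(u\ge\rho/\sqrt2\), and in that case the bound is trivial.

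Otherwise \(|\partial_e^2F(x)|=\rho^{b-2}\) for some unit vector \(e\). On \(B_x\) the Hessian varies by at most \(Cc_1^{\min\{b-2,1\}}\rho^{b-2}\). This follows from its H\"older continuity if \(b\le3\), and from \eqref{eq:derivs} if \(b>3\). For small \(c_1\), the function \(\partial_e^2F\) therefore has constant sign and modulus at least \(\rho^{b-2}/2\) on \(B_x\). On the set in \eqref{eq:sublevel} we have \(|\partial_eF|\le C\rho^{b-2}u\) by \eqref{eq:glaeser}. So every line parallel to \(e\) meets this set in length at most \(Cu\), and Fubini's theorem completes the proof.

\subsection{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

\emph{Step 1: the mesh.}
Take \(\rho\) from \eqref{eq:rho}, and \(r_0,h\) from \eqref{eq:mesh1} or \eqref{eq:mesh2}. Define
\[
t=h^\beta,\qquad \bar\rho=\max\{\rho,h\},\qquad
\delta=\Bigl(\frac{F+t}{\rho^{b-2}}\Bigr)^{1/2},\qquad
\Theta=\sqrt t\,\rho^{b/2-2},\qquad q=\frac b2\in(1,2].
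\]
As \(n\to\infty\), we have \(\sup h\to0\) and \(n\inf t\to\infty\), uniformly in \(F\). On each ball \(B_x\), the functions \(\rho,\bar\rho,h,t\) are comparable to their values at \(x\). We claim that
\begin{gather}
h(y)\le C\max\{h(x),|x-y|\},\label{eq:slow}\\
t\le\rho^b\ \text{ with equality where }\rho=r_0,\qquad t\le h^2\rho^{b-2},\label{eq:t}\\
\ve h^{1-d}t^{-1}\bar\rho^{\,b-3}\lesssim\Theta\lesssim\ve^\gamma.\label{eq:balance}
\end{gather}

Let \(\beta\le4\). Then \(r_0\le h\le\rho=\bar\rho\), which gives \eqref{eq:t}. Inequality \eqref{eq:slow} follows from \eqref{eq:glaeser} and \(|x-y|^{1-\vartheta}r_0^\vartheta\le\max\{|x-y|,h(x)\}\). The choice of \(\vartheta\) gives \(\ve h^{1-d}=t^{3/2}\rho^{1-b/2}\), so the first relation in \eqref{eq:balance} is an equality. Finally,
\[
\Theta=\rho^{\beta-2}(r_0/\rho)^{\vartheta\beta/2}
\]
is monotone in \(\rho\in[r_0,C]\). Its values at the two ends are \(\ve^{\gamma_1}\) and \(C'\ve^{\gamma_2}\).

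Let \(\beta>4\). Then \(h\) is constant, \(t=r_0^4\), and \(t/h^2\le\sqrt t\le\rho^2\). Also \(\ve h^{1-d}=t^{3/2}\), \(\bar\rho\le C\) and \(\Theta=\sqrt t=\ve^{\gamma_2}\). The claims follow in this case as well. In both cases \eqref{eq:t} implies \(\delta\le\sqrt2\rho\).

\emph{Step 2: the cells.}
For a small constant \(c_0\) and each grid point \(z\), put \(r(z)=\lfloor nc_0h(z)\rfloor/n\). For large \(n\), the balls \(B(z,r(z)/6)\) cover \(\T^d\). Vitali's lemma provides a disjoint subfamily \(B(z_i,r_i/6)\) such that the balls \(B(z_i,r_i/2)\) cover \(\T^d\). Let \(B_i=B(z_i,r_i)\).

By \eqref{eq:slow}, we can fix \(c_0\) so that \(h\asymp r_i\) on \(B_i\), and so that \(\operatorname{diam}B_i<c_1h(x)\) for every \(x\in B_i\). Intersecting balls then have comparable radii. Comparing volumes shows that each \(B_i\) meets at most \(C\) others. Consequently, the partition of unity \((\omega_i)\) satisfies \(|\nabla^j\omega_i|\lesssim h^{-j}\) for \(j\le2\), and \(\Gamma_i/n\lesssim\ve\).

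\emph{Step 3: the approximant.}
Take the Taylor polynomial of \(F\) at \(z_i\) of degree \(\lceil\beta\rceil-1\), add \(A\,t(z_i)\) for a large constant \(A\), and round the coefficients to \(n^{-1}\Z\). Call the result \(p_i\). Since \(1/n\le t\), the difference \(e_i=p_i(\cdot-z_i)-F\) satisfies \(e_i\asymp t\) and \(|\nabla^je_i|\lesssim th^{-j}\) on \(B_i\), for \(j=1,2\).

Let \(g=\sum_i\omega_ip_i(\cdot-z_i)\) and \(e=g-F=\sum_i\omega_ie_i\). Then \(e\) satisfies the same bounds on all of \(\T^d\). Using \eqref{eq:glaeser} and \eqref{eq:t}, we get
\[
g\asymp F+t,\qquad |\nabla^2g|\lesssim\rho^{b-2},\qquad |\nabla g|^2\lesssim\rho^{b-2}(F+t).
\]
It follows that
\begin{equation}\label{eq:W}
|W_g|\lesssim\delta^{-2}.
\end{equation}
On \(\{F>0\}\) we have \(\psi_g-s_F=(F\nabla e-e\nabla F)/(Fg)\), and hence
\begin{equation}\label{eq:bias}
F|\psi_g-s_F|^2\lesssim\frac{t^2}{h^2g}+\frac{t^2\rho^{b-2}}{g^2}\lesssim t\delta^{-2}.
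\end{equation}

\emph{Step 4: the weights.}
Define
\[
\kappa=t\,\bar\rho^{\,2-b}(1+\delta/h)^q.
\]
We check that \(\kappa(x)\asymp\kappa(y)\) for \(x,y\in B_i\). For the factors \(t\), \(h\) and \(\bar\rho\), this follows from Step 2 and \eqref{eq:glaeser}. By symmetry, it remains to show that \(\delta(y)\lesssim\delta(x)+h(x)\). If \(\rho(x)<h(x)\), then \(\delta(y)\le\sqrt2\rho(y)\lesssim h(x)\). If \(\rho(x)\ge h(x)\), then \(B_i\subset B_x\), and Taylor's formula with \eqref{eq:glaeser} gives
\[
F(y)\lesssim F(x)+\rho(x)^{b-2}h(x)^2.
\]
This proves the claim.

Since \(q\le2\), the definition of \(\delta\) and \eqref{eq:t} yield
\[
t\lesssim\kappa\le2t\rho^{2-b}(1+\delta^2/h^2)\le4\delta^2\lesssim1.
\]
Set \(\kappa_i=\lfloor nc_2\kappa(z_i)\rfloor/n\) with \(c_2\) small. For large \(n\), we have \(\kappa_i\asymp\kappa\) on \(B_i\), and \eqref{eq:W} gives \(\kappa_i|\omega_iW_g|\le1/2\). Thus \(\cS=\{(z_i,r_i,p_i,\kappa_i)\}\) is admissible, with \(g_\cS=g\).

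\emph{Step 5: integration.}
By \eqref{eq:W} and \(F\le\rho^{b-2}\delta^2\),
\[
\sum_i\kappa_i\omega_i^2W_g^2F\lesssim\kappa\rho^{b-2}\delta^{-2}\lesssim t\delta^{-2}+th^{-q}\delta^{q-2}.
\]
Disjointness of the balls \(B(z_i,r_i/6)\) gives \(\sum_i\kappa_i^{-1}\lesssim\int h^{-d}\kappa^{-1}\). Together with \eqref{eq:bias}, these bounds show that
\begin{equation}\label{eq:three}
J_F(\psi_g)+\pen_F(\cS)\lesssim\int_{\T^d}
\Bigl(t\delta^{-2}+th^{-q}\delta^{q-2}+\frac{\ve\bar\rho^{\,b-2}}{h^dt}(1+\delta/h)^{-q}\Bigr).
\end{equation}

Fix \(x\), and let \(\rho,\bar\rho,h,t,\Theta\) now denote the values at \(x\). We have
\[
|\{y\in B_x:\delta(y)\le u\}|\lesssim\min\{u\rho^{d-1},\rho^d\},\qquad u>0.
\]
Indeed, this is \eqref{eq:sublevel} if \(\rho>r_0\). If \(\rho=r_0\), then \eqref{eq:t} gives \(\delta\gtrsim\rho\) on \(B_x\), and the bound is trivial. In addition, \(\delta\gtrsim\sqrt t\rho^{1-b/2}\) on \(B_x\). Since \(1<q\le2\), the layer-cake formula yields
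\[
\int_{B_x}\delta^{-2}\lesssim\frac{\rho^{d+b/2-2}}{\sqrt t},\qquad
\int_{B_x}\delta^{q-2}\lesssim\rho^{d+q-2},\qquad
\int_{B_x}(1+\delta/h)^{-q}\lesssim\rho^d\,\frac h{\bar\rho}.
\]
The three terms in \eqref{eq:three}, integrated over \(B_x\), are therefore at most \(C\rho^d\) times
\[
\Theta,\qquad \Theta\sqrt t\,h^{-q},\qquad \ve h^{1-d}t^{-1}\bar\rho^{\,b-3},
\]
respectively. We have \(\sqrt t=h^{\beta/2}\le h^q\), so \eqref{eq:balance} bounds each of these by \(C\ve^\gamma\). By Vitali's lemma, \(\T^d\) is covered by balls \(B_{x_j}\) with \(\sum_j\rho(x_j)^d\le C\). Summing over them proves the lemma.

\subsection{Proof of Proposition~\ref{prop:oracle}}\label{app:oracle}

Call \((\fa,\cN_\fa)\) a \emph{type} if it occurs in some admissible set. The type determines \(\kappa_\fa\), \(\Gamma_\fa\) and \(U_\fa\). The last point holds because \(\omega_\fa\) vanishes outside \(B_\fa\), and only atoms of \(\cN_\fa\) contribute to \(g_\cS\) on \(B_\fa\). There are at most \(|\cA|^k\) types with \(|\cN_\fa|=k\).

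For each type, put
\[
Y=P_n(U-U^2)-PU-\Gamma/n.
\]
Since \(e^{z-z^2}\le1+z\) for \(|z|\le1/2\),
\[
\E e^{nY}\le(1+PU)^ne^{-nPU}e^{-\Gamma}\le e^{-\Gamma}.
\]
Hence \(\Prob(Y>0)\le e^{-\Gamma}\) and \(\E Y_+\le e^{-\Gamma}/n\). Let \(R\) be the sum of \(Y_+/\kappa\) over all types. We have \(\kappa\ge1/n\), and the sum of \(e^{-\Gamma}\) over all types is at most \(\sum_{k\ge1}(2n)^{-k}\le1/n\). Therefore
\[
\E R\le1/n,\qquad \Prob(R>0)\le1/n.
\]

Distinct atoms of an admissible \(\cS\) have distinct types, and \(\sum_\fa U_\fa/\kappa_\fa=W_{g_\cS}\). Thus \(\cM_n(\cS)\le PW_{g_\cS}+R\) for all admissible \(\cS\) simultaneously. By \eqref{eq:variational},
\[
\wh I_n\le I(f)-J_f(\wh\psi_n)+R.
\]
This proves the confidence statement. It also shows that both \(J_f(\wh\psi_n)\) and \(|\wh I_n-I(f)|\) are at most \(I(f)-\wh I_n+2R\). Finally, for every fixed admissible \(\cS\),
\[
\E\wh I_n\ge\E\cM_n(\cS)=I(f)-J_f(\psi_{g_\cS})-\pen_f(\cS).
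\]
Taking expectations in the preceding bound completes the proof.

\subsection{Proof of Corollary~\ref{cor:tails}}\label{app:tails}

In this proof constants may depend on \(L\). For \(|v|=r\le1\), Taylor's formula gives
\[
|f(x+v)+f(x-v)-2f(x)-v^\top\nabla^2f(x)v|\le Cr^b.
\]
Taking \(r=e^{-|x|/(bL)}\), we obtain \(\|\nabla^2f(x)\|\le Ce^{-c|x|}\). Now apply \eqref{eq:glaeser} to \(f/L\) and let \(r_0\downarrow0\). This yields \(|\nabla f|^2/f\le Ce^{-c|x|}\) on \(\{f>0\}\).

Let \(R=(\log n)^2\) and \(K=[-R/4,R/4]^d\). With \(\zeta\) as in Section~\ref{sec:lower}, let \(f_R\) be the density proportional to \(\zeta(x/R)^2f(x)\). By the exponential bounds above, the normalizing constant is \(1-O(1/n)\), and
\[
\int_{K^c}|s_f|^2f+|I(f_R)-I(f)|=O(1/n).
\]
Moreover, \(s_{f_R}=s_f\) on \(K\).

Retain each \(X_i\) independently with probability \(\zeta(X_i/R)^2\). If fewer than \(n/2\) points remain, output zero. This event has probability at most \(e^{-cn}\), and the losses on it are bounded. Otherwise, the first \(\lceil n/2\rceil\) retained points form an independent sample from \(f_R\). After division by \(R\), their density lies in \(\cF_\beta(CR^{\beta+d})\).

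Apply Theorem~\ref{thm:upper} with \(\ell\ge\beta-1\), undo the scaling, and set the estimated score to zero outside \(K\). Undoing the scaling multiplies both losses by \(R^{-2}\). The total risk is at most \(CR^{\beta+d-2}\ve^\gamma+C/n\), which implies the claim.

\subsection{Proof of Lemma~\ref{lem:tv}}\label{app:tv}

A Poisson process with intensity \(2n\lambda_\theta\) has at least \(n\) points with probability at least \(1-e^{-cn}\). On that event, \(n\) points drawn from it without replacement have law \(f_\theta^{\otimes n}\). At the cost of the term \(2e^{-cn}\), it therefore suffices to compare the Poisson mixtures.

Under a product prior, the restrictions of the process to the cubes \(Q_j\) and to their complement are independent. The law on the complement does not involve \(\theta\). So the total variation distance is at most the sum of the distances on the cubes.

On one cube, let \(\Lambda_\tau\) be the likelihood ratio of the intensity \(2n(a+\tau u)\) with respect to \(2n(a+u)\). The exponential formula for Poisson processes gives
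\[
\E[\Lambda_\tau\Lambda_{\tau'}]=\exp\bigl(v(1-\tau)(1-\tau')\bigr),
\]
with the expectation taken under the reference intensity. The distance on \(Q_j\) is at most half the \(L^2\)-norm of \(\int\Lambda_\tau(\mu_j-\mu_j')(\dd\tau)\). Expanding the exponential gives the stated series.

\subsection{Proof of Lemma~\ref{lem:priors}}\label{app:priors}

Let \(G_y(\tau)\) be the integrand defining \(\Psi(\tau)\) at a point \(y\in Q\) with \(y_1\ne0\). Then
\[
G_y(\tau)-G_y(0)=\frac{-\tau u|\nabla a|^2/a+2\tau\nabla a\cdot\nabla u+\tau^2|\nabla u|^2}{a+\tau u}.
\]
By \eqref{eq:au}, the modulus of this expression is at most
\[
C\alpha\Bigl(\frac{\tau u}{a+\tau u}\Bigr)^{1/2}\lesssim\alpha\min\{1,w/|y_1|\}.
\]
Integrating over \(Q\) proves the first claim.

For the second claim, let \(\Phi_k\) be the Fej\'er probability measure on the circle, so that \(\int\cos(j\varphi)\,\Phi_k(\dd\varphi)=(1-j/k)_+\). Let \(\nu_0\) and \(\nu_1\) be the images of \((\delta_0+\Phi_k)/2\) and \(\Phi_{2k}\) under the map \(\tau=\sin^2(\varphi/2)\), where \(\delta_0\) is the point mass at zero. The differences between the cosine moments of these two measures are
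\[
m_j=\tfrac12+\tfrac12(1-j/k)_+-(1-j/(2k))_+.
\]
They vanish for \(j\le k\), are nonnegative for all \(j\), and equal \(1/2\) for \(j\ge2k\). In particular, \(\nu_0\) and \(\nu_1\) have the same moments up to order \(k\).

For \(z=\sinh^2(\sigma/2)>0\), the Poisson kernel expansion reads
\[
\frac1{\tau+z}=\frac2{\sinh\sigma}\Bigl(1+2\sum_{j\ge1}e^{-j\sigma}\cos j\varphi\Bigr).
\]
Consequently,
\begin{equation}\label{eq:pole}
\int\frac{(\nu_0-\nu_1)(\dd\tau)}{\tau+z}\ge\frac{2e^{-2k\sigma}}{(1-e^{-\sigma})\sinh\sigma}>0.
\end{equation}
Since \(\sigma\le2\sqrt z\), the right-hand side is at least \(c/z\) when \(z\le k^{-2}\).

If \(u(y)=0\), then \(\nabla u(y)=0\) and \(G_y\) is constant. Otherwise, with \(z=a/u\),
\[
G_y(\tau)=\frac{|\nabla a-z\nabla u|^2}{u\,(\tau+z)}+\text{an affine function of }\tau.
\]
Hence \(\int G_y\,\dd(\nu_0-\nu_1)\ge0\) for almost every \(y\). Consider the slab
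\begin{equation}\label{eq:slab}
E_k=\{y:\ |y|_\infty<h/4,\ |y_1|\le w/(4k)\}.
\end{equation}
There \(u=t\), \(\nabla u=0\) and \(z\le k^{-2}\). By \eqref{eq:pole} and \eqref{eq:au}, the integral of \(G_y\) against \(\nu_0-\nu_1\) is then at least \(c|\nabla a|^2/a\gtrsim\alpha\). Since \(|E_k|\asymp wh^{d-1}/k\), Fubini's theorem gives the claim.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Use either choice in \eqref{eq:choices}. Since \(v\le1/4\), Lemma~\ref{lem:tv} shows that, for large \(n\),
\begin{equation}\label{eq:neighbours}
\TV(f_\theta^{\otimes n},f_{\theta'}^{\otimes n})\le2e^{-cn}+\tfrac12\sqrt{e^v-1}\le\tfrac12
\end{equation}
whenever \(\theta\) and \(\theta'\) differ in one coordinate only.

\emph{The score.}
For \(i\in\{0,1\}\), define
\[
H_j(\psi,i)=\int_Q|\psi(z_j+\cdot)-\nabla\log(a+iu)|^2(a+iu).
\]
Then \(J_{f_\theta}(\psi)\ge\frac13\sum_jH_j(\psi,\theta_j)\) for \(\theta\in\{0,1\}^N\). On the slab \(E_1\) from \eqref{eq:slab} we have \(u=t\ge a\). Therefore, for every \(\psi\),
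\[
H_j(\psi,0)+H_j(\psi,1)
\ge\frac12\int_{E_1}a\,\Bigl|\frac{t\,\nabla a}{a(a+t)}\Bigr|^2
\ge\frac18\int_{E_1}\frac{|\nabla a|^2}{a}\gtrsim D.
\]
Average the risk over \(\{0,1\}^N\) and, for each \(j\), pair the vertices that differ in coordinate \(j\). By \eqref{eq:neighbours}, the average is at least \(cND\). The two choices in \eqref{eq:choices} together give the first bound.

\emph{The Fisher information.}
We have
\[
I(f_\theta)=\frac{I(\lambda_\theta)}{Z_\theta},\qquad
I(\lambda_\theta)=\mathrm{const}+\sum_j\Psi(\theta_j),\qquad
Z_\theta=\mathrm{const}+\Bigl(\int u\Bigr)\sum_j\theta_j.
\]
Here \(I(\lambda_\theta)\le C\) by \eqref{eq:glaeser}, and \(\int u\le th^d\le h^2D\).

Except when \(d=1\) and \(\rho=1\), the number of cubes satisfies \(n^c\lesssim N\lesssim n\). In that case take \(k=\lceil\log n\rceil\) and the priors \(\nu_0^{\otimes N}\), \(\nu_1^{\otimes N}\) from Lemma~\ref{lem:priors}. By Lemma~\ref{lem:tv}, the two mixtures are at total variation distance at most
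\[
2e^{-cn}+CN/\sqrt{k!}=o(1).
\]
The means \(M_0,M_1\) of \(I(\lambda_\theta)\) under the two priors satisfy \(M_0-M_1\gtrsim ND/k\). The variable \(Z_\theta\) has the same mean \(\bar Z\in[1,3]\) under both. By independence, the standard deviations of \(I(\lambda_\theta)\) and \(Z_\theta\) are
\[
O(\sqrt N\,D\log n)=o(ND/k).
\]
Put \(\Omega=(M_0-M_1)/\bar Z\). Chebyshev's inequality shows that, under the \(i\)-th prior, \(|I(f_\theta)-M_i/\bar Z|\le\Omega/4\) with probability \(1-o(1)\). Comparing any estimator with the midpoint of \(M_0/\bar Z\) and \(M_1/\bar Z\) yields a test between the mixtures. Its two error probabilities sum to at least \(1-o(1)\). Under one of the priors, the estimator therefore errs by at least \(\Omega/4\) with probability at least \(1/2-o(1)\). This gives the lower bound \(cND/\log n\).

If \(d=1\) and \(\rho=1\), take \(N=1\). Lemma~\ref{lem:priors} with \(k=1\) provides \(\tau,\tau'\) with \(|\Psi(\tau)-\Psi(\tau')|\gtrsim D\). Since \(|Z_\tau-Z_{\tau'}|\le h^2D\), we also have \(|I(f_\tau)-I(f_{\tau'})|\gtrsim D\). Le Cam's two-point argument and \eqref{eq:neighbours} give the lower bound \(cD\asymp n^{-1/3}=n^{-\gamma_2}\). Combining the cases proves the second bound.

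Finally, the densities \eqref{eq:family} are supported in \((-1/2,1/2)^d\). Viewed as densities on \(\R^d\), they belong to \(\mathcal G_\beta(L)\) for large \(L\), so both bounds hold for that class too.

\end{document}
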